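\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\tW}{\tilde{W}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
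\newtheorem{ex}[subsection]{Example}
\newtheorem{set}[subsection]{Setting}

\begin{document}

\title{Partially Ample Divisors with Applications to Andreotti--Grauert Theory and GAGA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an effective Cartier divisor on a complex projective scheme $X$, and let $U=X\setminus D$. If the normal bundle of $D$ is $q$-ample, we prove that every coherent analytic sheaf on $U$ has finite-dimensional cohomology in degrees above $q$, and that GAGA holds in these degrees. If $D$ itself is $q$-ample, this cohomology vanishes. Thus the Andreotti--Grauert finiteness and vanishing theorems hold under a purely algebraic hypothesis, even when no exhaustion function with the required convexity exists. We also prove GAGA in low degrees when the conormal bundle of $D$ is $q$-ample.
\end{abstract}

\maketitle

\section*{Introduction}

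Suppose $X$ is a complex projective scheme, $D\subset X$ is an effective Cartier divisor, and $U=X\setminus D$. A coherent sheaf $\cF$ on $U$ has comparison maps
$$\alpha^{i}:H^{i}(U,\cF)\longrightarrow H^{i}(U^{an},\cF^{an}),$$
which are isomorphisms when $D$ is empty \cite{Serre}. For open $U$ one would like to know in which degrees they remain isomorphisms, and in which degrees analytic cohomology is finite-dimensional or zero. These questions go back to Hartshorne \cite[Ch.~VI]{Har}. There are two classical sets of answers.

The first applies when the boundary can be contracted. If $U$ is smooth of dimension $n$ and has a compactification with boundary of dimension $n_{S}$, then Siu's theorem \cite[Thm.~B]{Siu} shows that $\alpha^{i}$ is an isomorphism for $\cF$ locally free and $i\leq n-n_{S}-2$. Hiatt \cite{Hiatt} uses this to carry his extension of Arapura's Hodge decomposition \cite{Arapura} over to the analytic category.

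The second applies when the boundary has suitable curvature. A complex manifold is \emph{$(q+1)$-convex} if it has an exhaustion function whose Levi form has at most $q$ non-positive eigenvalues outside a compact set. It is \emph{$(q+1)$-complete} if that set can be taken empty. Andreotti and Grauert \cite{AG} proved that the cohomology of every coherent analytic sheaf in degrees above $q$ is then finite-dimensional, respectively zero. Spaces satisfying these conclusions are called \emph{cohomologically} $(q+1)$-convex, respectively $(q+1)$-complete.

The algebraic counterpart of the curvature condition is $q$-ampleness \cite{DPS, Totaro}. A line bundle $L$ on a projective scheme is \emph{$q$-ample} if every coherent sheaf $\cF$ satisfies $H^{i}(\cF\otimes L^{k})=0$ for $i>q$ and $k\gg0$. This condition controls the algebraic cohomology of $U$ \cite{Ottem, Halic}. Demailly, Peternell and Schneider asked whether it always comes from a metric whose curvature has at most $q$ non-positive eigenvalues. Ottem \cite{Ottem} showed that it does not. More recently, Liu and Wan \cite{LW} found a submanifold with ample normal bundle whose complement lacks the expected convexity. The method of Andreotti and Grauert therefore does not apply to $q$-ample divisors in general.

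We show that their conclusions hold nevertheless. No assumption is made on the singularities of $X$ or $D$.

\begin{thm}\label{thmA}(Thms. \ref{gaga} and \ref{finite})
Suppose $\cO_{D}(D)$ is $q$-ample, and let $i>q$.
\begin{enumerate}
\item For every coherent analytic sheaf $\cG$ on $U^{an}$, the space $H^{i}(U^{an},\cG)$ is finite-dimensional.
\item For every coherent algebraic sheaf $\cF$ on $U$, the map $\alpha^{i}$ is an isomorphism.
\end{enumerate}
\end{thm}

The sheaf $\cG$ need not be algebraic or extend to $X$. The theorem yields an analytic characterization of $q$-ampleness, in place of the metric characterization that fails. For $q=0$ it is a form of Grauert's ampleness criterion \cite{Grauert}.

\begin{cor}(Cors. \ref{criterion} and \ref{vanishing})
A line bundle $L$ on a complex projective scheme is $q$-ample if and only if the total space of $L^{-1}$ is cohomologically $(q+1)$-convex. The complement of an effective $q$-ample divisor is cohomologically $(q+1)$-complete.
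\end{cor}

These spaces need not be $(q+1)$-convex, respectively $(q+1)$-complete (Example \ref{example}). Our second goal is to remove the contraction from the global form of Siu's theorem.

\begin{thm}\label{thmB}(Thm. \ref{gaga})
Suppose $\cO_{D}(-D)$ is $q$-ample. Let $\cF$ be a coherent sheaf on $U$ of depth at least $n$ at every closed point of its support. Then $\alpha^{i}$ is an isomorphism of finite-dimensional spaces for $i\leq n-q-2$, and is injective for $i=n-q-1$.
\end{thm}

Blowing up a boundary of dimension $n_{S}$ gives the case $q=n_{S}$. Corollary \ref{hodge} gives the resulting comparison for the graded de Rham complexes of a variation of Hodge structure.

The obstacle to these theorems is the possibility of small denominators. For example, take the total space of a non-torsion line bundle of degree zero on an elliptic curve. Its algebraic $H^{1}(\cO)$ is one-dimensional. Its analytic $H^{1}(\cO)$ is infinite-dimensional if powers of the bundle approach the trivial bundle fast enough. We exclude such behavior by proving a vanishing theorem for local cohomology with exponential bounds (Theorem \ref{effective}). An arithmetic argument, in the manner of Gelfond's use of resultants \cite{Gelfond}, shows that the relevant matrices have few small singular values. A dimension count in the Weyl algebra, adapted from Joseph's proof of Bernstein's inequality \cite[Ch.~V]{Borel}, then disposes of those few. The algebraic input is Totaro's theorem on uniform $q$-ampleness. Our bookkeeping with moderate and negligible sequences is modeled on \cite{Colombeau}.

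We do not decide whether analytic cohomological dimension is bounded by algebraic cohomological dimension for an arbitrary variety.

\section{Local Cohomology and Koszul Complexes}

\begin{set}\label{set1}
Fix $q\geq0$ and $a,b>q$. Let $z=(y,w)=(y_{0},\dots,y_{b},w_{0},\dots,w_{a})$ be $N=a+b+2$ variables, with $\deg y_{i}=(1,0)$ and $\deg w_{i}=(0,1)$. Put $\PP=\PP^{b}\times\PP^{a}$ and $\lambda=(-1,1)$. The local cohomology module
$$M=H^{b+1}_{(y)}(\C[z])$$
is a bigraded module over the Weyl algebra in $z$. It has a basis of monomials in which every $y_{i}$ has negative exponent and every $w_{i}$ has non-negative exponent.

For a sequence $f=(f_{1},\dots,f_{r})$, write $K(f;E)=\bigoplus_{J}E\,e_{J}$ for the homological Koszul complex, $d$ for its differential, and $H_{i}(f;E)$ for its homology. Put $f^{j}=(f_{1}^{j},\dots,f_{r}^{j})$ and $f_{J}=\prod_{i\in J}f_{i}$. For $j\geq j'$, the \emph{transition map} $K(f^{j};E)\to K(f^{j'};E)$ is multiplication by $f_{J}^{j-j'}$ on the component $J$. When the $f_{i}$ are homogeneous, we grade the $e_{J}$ so that $d$ preserves degrees.

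Monomial bases are declared orthonormal. For a polynomial $P$, the sum of the absolute values of its coefficients is $\|P\|_{1}$. On tuples, $|\cdot|$ is the maximum norm.
\end{set}

A line bundle is $q$-ample on a scheme if and only if it is so on each reduced irreducible component \cite[Prop.~2.3]{Ottem}. We use the following theorem of Totaro \cite[\S\S6--7]{Totaro}. If $L$ is $q$-ample on an integral complex projective variety and $H$ is a sufficiently high power of an ample line bundle, then there is a constant $C$ with
\begin{equation}\label{totaro}
H^{i}(L^{k}\otimes H^{-j})=0\quad\text{for $i>q$, $j\geq1$ and $k\geq Cj$.}
\end{equation}

\begin{lemma}\label{algebraic}
Let $f_{1},\dots,f_{r}\in\C[z]$ be bihomogeneous, and suppose $\cO(\lambda)$ is $q$-ample on their zero set $Z\subset\PP$. There is $\varepsilon>0$ such that
$$H_{i}(f^{j};M)_{\mu}=0\quad\text{for $i<b-q$,}$$
whenever $k\geq1/\varepsilon$, $1\leq j\leq\varepsilon k$ and $|\mu-k\lambda|\leq\varepsilon k$.
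\end{lemma}

\begin{proof}
We first claim that any coherent sheaf $\cF$ supported on $Z$ has $H^{i}(\cF(\mu))=0$ for $i>q$ and $\mu$ in such a range. By filtering $\cF$, we may assume it lives on an integral subvariety. Let $H$ be a high power of $\cO(1,1)$. The sheaf $\cF$ has a left resolution by sums of negative powers of $H$. For $l\geq0$, the bundle $H^{l}$ has a left resolution whose $n$th term is a sum of copies of $H^{-n}$, pulled back from projective space. Hence \eqref{totaro} gives the vanishing for $\cF(k\lambda)\otimes H^{l}$ when $k$ is large and $|l|/k$ is small. Since $\cO(\lambda)$ and $H$ generate a subgroup of finite index in $\Z^{2}$, the claim follows.

For $u<0\leq v$, the only cohomology of $\cO_{\PP}(u,v)$ is $H^{b}=M_{(u,v)}$. Thus
$$H_{i}(f;M)_{\mu}=H^{b-i}(\PP,K(f;\cO_{\PP})(\mu)).$$
The cohomology sheaves of $K(f;\cO_{\PP})$ lie in degrees $\leq0$ and are supported on $Z$. This proves the case $j=1$. In the graded derived category, $K(f^{j};\C[z])$ is an iterated extension of twists of $K(f;\C[z])$ by bidegrees of size $O(j)$. The general case follows after decreasing $\varepsilon$.
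\end{proof}

We also need two standard properties of Koszul homology.

\begin{lemma}\label{koszul}
Let $E$ be a module over a commutative ring, let $f$ and $g$ be finite sequences in the ring, and let $c\in\Z$.
\begin{enumerate}
\item If $H_{i}(g;E)=0$ for $i<c$ and $(g)\subset(f)+\Ann E$, then $H_{i}(f;E)=0$ for $i<c$.
\item If the transition map $H_{i}(g^{2};E)\to H_{i}(g;E)$ is zero for $i<c$, then $H_{i}(g;E)=0$ for $i<c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complex $K(g,f;E)$ is obtained from $K(g;E)$ by taking cones, so it is exact in degrees $<c$. It is also the tensor product of $K(f;E)$ with an exterior algebra with zero differential. Hence $K(f;E)$ is a direct summand of it.

(2) Let $n<c$, and assume the vanishing in degrees $<n$. There are exact sequences
$$H_{i}(x,g';E)\to H_{i}(x^{2},g';E)\to H_{i}(x,g';E)\to H_{i-1}(x,g';E).$$
They show that squaring the entries of $g$ one at a time preserves the vanishing below $n$, and that each transition map is surjective on $H_{n}$. Hence $H_{n}(g;E)=0$.
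\end{proof}

\section{An Effective Vanishing Theorem in Local Cohomology}

\subsection*{Polynomials Near a Transcendental Point}
For a nonzero $P\in\Z[T_{1},\dots,T_{p}]$, put $\size P=\max(1,\deg P,\log\|P\|_{1})$. Fix $t\in\C^{p}$ with coordinates algebraically independent over $\Q$. Let $|P|_{\rho}$ be the maximum of $|P|$ on the polydisc $|T-t|\leq\rho$.

\begin{lemma}\label{arithmetic}
Let $\gamma>0$. For all sufficiently small $\rho>0$, every nonzero $P\in\Z[T]$ satisfies $|P|_{\rho}\geq\rho^{\gamma\size P}$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being clear. The inductive hypothesis has the following consequence. Given $C,\gamma'>0$, if $\rho$ is small, then no nonzero $Q\in\Z[T_{1},\dots,T_{p-1}]$ and $R'\geq1$ satisfy
\begin{equation}\label{small}
\size Q\leq CR'\quad\text{and}\quad|Q|_{\rho}\leq e^{CR'}\rho^{\gamma'R'}.
\end{equation}

Suppose $|P|_{\rho}<\rho^{\gamma R}$, where $R=\size P$. Implied constants will depend only on $t$ and $\gamma$. Recall that the Mahler measure $m$ is multiplicative, and that nonzero integer polynomials satisfy $1\leq m(Q)\leq\|Q\|_{1}\leq2^{p\deg Q}m(Q)$.

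A nonconstant irreducible factor of $P$ of multiplicity greater than $\gamma R/8$ therefore has bounded size. There are only finitely many such polynomials, and none vanishes at $t$. So they are bounded away from zero on the polydisc when $\rho$ is small. Remove all these factors from $P$, and call the result $P_{0}$. Then
$$\size P_{0}=O(R)\quad\text{and}\quad|P_{0}|_{\rho}\leq e^{O(R)}\rho^{\gamma R}.$$
By Cauchy's inequality, the coefficient of $(T_{p}-t_{p})^{i}$ in $P_{0}$ is at most $e^{O(R)}\rho^{\gamma R-i}$ on the polydisc. If $\deg_{T_{p}}P_{0}<\gamma R/4$, the leading coefficient satisfies \eqref{small}, a contradiction.

Otherwise consider
$$P_{1}=\sum_{1\leq l\leq\gamma R/8}\frac{c_{l}}{l!}\,\frac{\partial^{l}P_{0}}{\partial T_{p}^{l}}.$$
An irreducible factor of $P_{0}$ involving $T_{p}$ has multiplicity at most $\gamma R/8$. It therefore divides $P_{1}$ only for $(c_{l})$ in a proper linear subspace. There are at most $R$ such subspaces, so we can avoid all of them with integers $0\leq c_{l}\leq R$. The resultant $Q$ of $P_{0}$ and $P_{1}$ with respect to $T_{p}$ is then nonzero and has size $O(R^{2})$.

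Compute $Q$ from the Sylvester matrix in the basis $(T_{p}-t_{p})^{i}$. On the polydisc, all entries are at most $e^{O(R)}$. The entries in the columns with $i<\gamma R/4$ are at most $e^{O(R)}\rho^{\gamma R/2}$. Thus $|Q|_{\rho}\leq e^{O(R^{2})}\rho^{\gamma^{2}R^{2}/8}$. This is \eqref{small} with $R'=R^{2}$, again a contradiction.
\end{proof}

\subsection*{Differential Operators}
Put $\partial^{[\beta]}=\partial^{\beta}/\beta!$. Given $\ell\geq1$, call the operators $z^{\alpha}$ and $\partial^{[\alpha]}$ with $\alpha\in\{0,\dots,\ell\}^{N}$ \emph{elementary}. The next lemma is a quantitative form of the simplicity of the Weyl algebra.

\begin{lemma}\label{weyl}
Let $P=\sum c_{\alpha\beta}z^{\alpha}\partial^{[\beta]}$, where $\alpha,\beta\in\{0,\dots,\ell\}^{N}$ and $\max|c_{\alpha\beta}|=1$. Then
$$1=\sum_{\nu}\theta_{\nu}A_{\nu}PB_{\nu}\quad\text{with}\quad\sum_{\nu}|\theta_{\nu}|\leq e^{O(\ell)},$$
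where each $A_{\nu}$ and $B_{\nu}$ is a product of three elementary operators. The implied constant depends only on $N$.
\end{lemma}

\begin{proof}
Write $P=\sum c_{\beta}(z)\partial^{[\beta]}$. Taking iterated commutators with the variables gives
$$P_{\kappa}:=\sum_{\mu\leq\kappa}(-1)^{\mu}\binom{\kappa}{\mu}z^{\mu}Pz^{\kappa-\mu}=\sum_{\gamma}c_{\kappa+\gamma}(z)\,\partial^{[\gamma]}.$$
The binomial theorem and Taylor's formula now give
$$c_{\beta}(z)=\sum_{\gamma}(-1)^{\gamma}P_{\beta+\gamma}\circ\partial^{[\gamma]},\qquad
c_{\alpha\beta}=\sum_{\gamma}(-1)^{\gamma}\binom{\alpha+\gamma}{\alpha}z^{\gamma}\,(\partial^{[\alpha+\gamma]}c_{\beta}).$$
Finally, multiplication by the polynomial $\partial^{[\kappa]}c_{\beta}$ is the operator $\sum_{\mu\leq\kappa}(-1)^{\mu}\partial^{[\kappa-\mu]}\circ c_{\beta}\circ\partial^{[\mu]}$. All indices that occur lie in $\{0,\dots,\ell\}^{N}$. Combine these identities for a pair with $|c_{\alpha\beta}|=1$.
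\end{proof}

\begin{prop}\label{homotopy}
Let $g_{1},\dots,g_{r}\in\Z[T][z]$ be nonzero and bihomogeneous in $z$. Suppose $\cO(\lambda)$ is $q$-ample on the zero set of $g(t)$. There is $\delta>0$ such that for each $\eta\in(0,\delta)$ there are $\rho_{0}(\eta)>0$ and $k_{0}(\eta)$ with the following property.

Let $0<\rho\leq\rho_{0}$, $k\geq k_{0}$ and $j=\lfloor\eta k\rfloor$. Then there is $t'$ with $|t'-t|\leq\rho$ such that, for all $|\mu-k\lambda|\leq\delta k$, the transition map
$$K(g(t')^{2j};M)_{\mu}\longrightarrow K(g(t')^{j};M)_{\mu}$$
equals $dh+hd$ in degrees $<b-q$, for a linear map $h$ with $\|h\|\leq\rho^{-\eta^{2}k}$.
\end{prop}

\begin{proof}
Take $\delta=\varepsilon/4$, where $\varepsilon\leq1$ is given by Lemma \ref{algebraic} for $g(t)$. Put $\ell=\lfloor j/(9N)\rfloor$ and
$$(j_{0},j_{1},j_{2},j_{3})=(2j,\ 2j-3N\ell,\ 2j-6N\ell,\ j),\qquad
K_{\nu}=\bigoplus_{|\mu-k\lambda|\leq(\nu+1)\delta k}K(g^{j_{\nu}};M)_{\mu}.$$
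These complexes depend on $T$ and have dimension $O(k^{N})$. Their matrix entries are integer polynomials of size $O(k)$. We take $\rho_{0}<1$ so small that no $g_{i}(t')$ is zero. Implied constants are independent of $k$ and $\rho$.

$\underline{\text{Step 1}}$: We choose $t'$ so that there are few small singular values. For each differential of $K_{1}$ and $K_{2}$, choose a nonzero minor of the largest possible order. Let $\Delta\in\Z[T]$ be the product of these minors. Then $\size\Delta=O(k^{N+1})$. Given $\gamma>0$, Lemma \ref{arithmetic} provides, for all small $\rho$ and uniformly in $k$, a point $t'$ with
$$|t'-t|\leq\rho\quad\text{and}\quad|\Delta(t')|\geq\rho^{\gamma k^{N+1}}.$$
From now on put $T=t'$. The differentials of $K_{1}$ and $K_{2}$ have their generic ranks, which are also their ranks at $t$. Hence both complexes are exact in degrees $<b-q$.

The product of the nonzero singular values of these differentials is at least $|\Delta(t')|$, and each singular value is at most $e^{O(k)}$. Let $n$ be the number of nonzero singular values below $\sigma=\rho^{\eta^{2}k/2}$. Then $\rho^{\gamma k^{N+1}}\leq\sigma^{n}e^{O(k^{N+1})}$, so
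$$n\leq\frac{2}{\eta^{2}}\Big(\gamma+\frac{O(1)}{\log(1/\rho)}\Big)k^{N}.$$
Choosing $\gamma$ and then $\rho_{0}$ small in terms of $\eta$, we obtain $2n<(\ell+1)^{N}$.

For $\nu=1,2$, let $\Pi_{\nu}$ be the spectral projection of the Laplacian $dd^{*}+d^{*}d$ of $K_{\nu}$ for the eigenvalues below $\sigma^{2}$. It is a chain map, and its total rank in degrees $<b-q$ is at most $2n$. Inverting the Laplacian on the complement gives
$$1-\Pi_{\nu}=dh_{\nu}+h_{\nu}d\quad\text{with}\quad\|h_{\nu}\|\leq\sigma^{-1}.$$

$\underline{\text{Step 2}}$: Differential operators act on these complexes. If $P$ has order at most $j_{\nu}-j_{\nu+1}$, then
$$P_{J}=g_{J}^{-j_{\nu+1}}\circ P\circ g_{J}^{j_{\nu}}$$
has polynomial coefficients, so it acts on $M$. For $i\in J$ we have $g_{i}^{j_{\nu+1}}P_{J}=P_{J\setminus i}\,g_{i}^{j_{\nu}}$. Thus the $P_{J}$ form a chain map $K(g^{j_{\nu}};M)\to K(g^{j_{\nu+1}};M)$. This construction is linear, respects composition, and sends $1$ to the transition map.

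A product of at most three elementary operators has order at most $3N\ell$ and changes bidegrees by at most $3N\ell\leq\delta k$. It therefore maps $K_{\nu}$ to $K_{\nu+1}$. Its norm there is $e^{O(k)}$ by the Leibniz rule. Indeed, $\partial^{[\beta]}$ multiplies the monomials that occur by binomial coefficients of size $e^{O(k)}$. The polynomials $(\partial^{[\beta]}g_{J}^{j_{\nu}})/g_{J}^{j_{\nu+1}}$ also have norm $e^{O(k)}$, as one sees by expanding $g_{J}(z+u)^{j_{\nu}}$ in powers of $g_{J}(z+u)-g_{J}(z)$.

$\underline{\text{Step 3}}$: The operators $\sum c_{\alpha\beta}z^{\alpha}\partial^{[\beta]}$ with $\alpha,\beta\in\{0,\dots,\ell\}^{N}$ form a space of dimension $(\ell+1)^{2N}$. Requiring $\Pi_{2}P\Pi_{1}=0$ in degrees $<b-q$ imposes at most $(2n)^{2}$ linear conditions. So there is a solution $P$ with $\max|c_{\alpha\beta}|=1$. With $h'=h_{2}P+\Pi_{2}Ph_{1}$, we have
$$dh'+h'd=(1-\Pi_{2})P+\Pi_{2}P(1-\Pi_{1})=P\quad\text{in degrees $<b-q$.}$$
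By Lemma \ref{weyl}, the transition map $K_{0}\to K_{3}$ equals $dh+hd$ in these degrees, where $h=\sum\theta_{\nu}A_{\nu}h'B_{\nu}$. For small $\rho_{0}$ we get $\|h\|\leq e^{O(k)}\sigma^{-1}\leq\rho^{-\eta^{2}k}$. Finally, take the component of $h$ from bidegree $\mu$ to bidegree $\mu$.
\end{proof}

\subsection*{The Vanishing Theorem}
Let $s$ be one more variable, of any bidegree, and put $M_{n}=M\otimes\C[s]/(s^{n})$.

\begin{thm}\label{effective}
Let $f_{1},\dots,f_{r}\in\C[z,s]$ be bihomogeneous. Suppose $\cO(\lambda)$ is $q$-ample on the zero set $Z\subset\PP$ of $f|_{s=0}$. There are $\varepsilon,C>0$ with the following property. If $k\geq C$, $1\leq n\leq\varepsilon k$ and $|\mu-k\lambda|\leq\varepsilon k$, then $K(f;M_{n})_{\mu}$ has a linear endomorphism $h$ of degree one with
$$dh+hd=1\ \text{ in degrees $<b-q$},\qquad\|h\|\leq e^{Ck}.$$
\end{thm}

\begin{proof}
For $\varepsilon$ small and $k$ large, the complex is exact in degrees $<b-q$, by Lemma \ref{algebraic} and the filtration by powers of $s$. It therefore suffices to bound from below the nonzero singular values of the differentials with target in these degrees.

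Suppose there is no such bound. Then there is a sequence of triples $(k,n,\mu)$, with $k\to\infty$, $n=o(k)$ and $\mu=k\lambda+o(k)$, and there are unit cycles $\xi$ of a fixed degree $i<b-q$, such that
$$\|d^{*}\xi\|=e^{-k\omega}\quad\text{with}\quad\omega\to\infty.$$
We suppress the index of the sequence.

Let $t$ be a transcendence basis of the field generated by the coefficients of $f$. The bundle $\cO(\lambda)$ is $q$-ample on each of the finitely many conjugates of $Z$ over $\Q(t)$, hence on their union. Choose nonzero bihomogeneous equations $g_{l}(t)$ for this union, with $g_{l}\in\Z[T][z]$. After multiplying them by all products $y_{u}w_{v}$ and taking powers, we may assume they belong to the ideal $(f|_{s=0})$. Thus
$$g_{l}(t)\equiv s\chi_{l}\pmod{(f)}\quad\text{for some $\chi_{l}\in\C[z,s]$.}$$

Let $\eta\to0$ along the sequence, and put $\rho=e^{-\omega/\eta}$ and $j=\lfloor\eta k\rfloor$. If $\eta$ tends to zero slowly enough, then eventually
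$$\rho\leq\rho_{0}(\eta),\qquad k\geq k_{0}(\eta),\qquad j\geq\max(2n,\eta k/2).$$
Proposition \ref{homotopy} gives points $t'$ and homotopies of norm at most $e^{\eta k\omega}$.

Call a sequence \emph{moderate} if its norms are at most $e^{o(k\omega)}$. Call it \emph{negligible} if they are eventually at most $e^{-\theta k\omega}$ for some $\theta>0$. Let $A$ be the ring of moderate sequences in $\C[z,s]$ of degree $o(k)$. Consider the moderate sequences of elements of $M_{n}$ that involve only monomials of $M$ of bidegree $k\lambda+o(k)$. Let $E$ be the $A$-module of these sequences modulo the negligible ones.

The sequences $G_{l}=g_{l}(t')^{j}$ belong to $A$. Our homotopies have moderate norm and preserve bidegrees, so they can be applied to each coefficient of a power of $s$. Hence $H_{m}(G^{2};E)\to H_{m}(G;E)$ is zero for $m<b-q$. By Lemma \ref{koszul}(2), $H_{m}(G;E)=0$ in this range.

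Next, we have
$$G_{l}\equiv\big(s\chi_{l}+g_{l}(t')-g_{l}(t)\big)^{j}\pmod{(f)A}.$$
Modulo $s^{n}$, the right side has norm at most $e^{O(j)}\rho^{j-n}\leq e^{O(j)}e^{-k\omega/4}$, so it annihilates $E$. Lemma \ref{koszul}(1) now gives $H_{i}(f;E)=0$. Hence $\xi=du+v$ with $u$ moderate and $v$ negligible. But then
$$1=\langle\xi,\xi\rangle=\langle u,d^{*}\xi\rangle+\langle v,\xi\rangle\longrightarrow0,$$
which is absurd.
\end{proof}

\section{GAGA for Quasi-Projective Varieties}

\begin{set}\label{set2}
Let $X$ be a complex projective scheme, $D$ an effective Cartier divisor with equation $s$, and $U=X\setminus D$. We speak of the \emph{convex case} if $\cO_{D}(D)$ is $q$-ample, and of the \emph{concave case} if $\cO_{D}(-D)$ is $q$-ample.

Choose a line bundle $H$ such that $H$ and $H(D)$ are very ample. Choose spanning sets $y_{0},\dots,y_{b}$ and $w_{0},\dots,w_{a}$ for their spaces of sections, with $a,b>q$. Give $s$ the bidegree $\lambda$. These sections embed $X$ in the projective bundle
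$$\{y\neq0,\ (w,s)\neq0\}/(\C^{*})^{2}\longrightarrow\PP^{b}.$$
Let $f_{1},\dots,f_{r}\in\C[z,s]$ be bihomogeneous generators of the ideal of $X$. The locus $s=0$ of the bundle is $\PP$. It meets $X$ in $D$, and $\cO(\lambda)|_{D}=\cO_{D}(D)$. Setting $s=1$ identifies the complement of this locus with
$$W=\{y\neq0\}\subset\PP^{N-1}.$$
Then $U$ is the closed subscheme of $W$ defined by the $f_{i}(z,1)$, which are homogeneous for the total degree. We denote these polynomials also by $f_{i}$.

Let $C_{m}$ be the part of $K(f;M)$ of total degree $m$. The \emph{level} of a basis element $y^{\alpha}w^{\beta}e_{J}$ is $\sum\beta_{i}$ plus the second component of the bidegree of $f_{J}$. The elements of level at most $k$ span a finite-dimensional subcomplex $C_{m,\leq k}$. Homogenizing with $s$ gives
\begin{equation}\label{block}
C_{m,\leq k}/C_{m,\leq k-n}=K(f;M_{n})_{(m-k,\,k)}.
\end{equation}
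Put $I=\{i:i<b-q\}$ in the convex case, and $I=\{i:i>r-a+q\}$ in the concave case.
\end{set}

\begin{prop}\label{contraction}
There are integers $\kappa,C>0$ such that, for every $m\in\Z$, the complex $Q_{m}=C_{m}/C_{m,\leq\kappa(|m|+1)}$ has a linear endomorphism $\Theta$ of degree one with the following properties.
\begin{enumerate}
\item $d\Theta+\Theta d=1$ in the degrees belonging to $I$.
\item For every $k$, the map $\Theta$ sends level $\leq k$ to level $\leq2k$, with norm at most $e^{Ck}$.
\end{enumerate}
\end{prop}

\begin{proof}
We claim that if $n/k$ and $(|m|+1)/k$ are small enough, then \eqref{block} has a contracting homotopy of norm $e^{O(k)}$ in the degrees belonging to $I$. In the convex case this is Theorem \ref{effective}.

In the concave case, let $M'=H^{a+1}_{(w)}(\C[z])$. Pair $M_{n}$ with $M'_{n}$ by taking the coefficient of $s^{n-1}\prod_{i}z_{i}^{-1}$ in a product. The monomial bases are dual, and multiplication by any polynomial is its own transpose. So the transpose of \eqref{block} is $K(f;M'_{n})_{\mu'}$, where $\mu'=-k\lambda+O(n+|m|)$ and degree $i$ corresponds to degree $r-i$. The claim follows from Theorem \ref{effective} with $y$ and $w$ interchanged.

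Choose $\varepsilon>0$ small and then $\kappa$ large. Put $k_{0}=\kappa(|m|+1)$ and $k_{\nu}=k_{\nu-1}+\lfloor\varepsilon k_{\nu-1}\rfloor$. Then $Q_{m}=\bigoplus_{\nu\geq1}B_{\nu}$, where $B_{\nu}$ is spanned by the basis elements with level in $(k_{\nu-1},k_{\nu}]$. Write $d=d_{0}+d_{1}$, where $d_{0}$ preserves each $B_{\nu}$ and $d_{1}$ strictly lowers $\nu$. Both have norm $O(1)$.

Let $h$ be the direct sum of the homotopies for the complexes $(B_{\nu},d_{0})$, and consider the chain map $\Phi=dh+hd$. In the degrees belonging to $I$, the map $1-\Phi=-(d_{1}h+hd_{1})$ sends $B_{1}\oplus\dots\oplus B_{\nu}$ into $B_{1}\oplus\dots\oplus B_{\nu-1}$, with norm $e^{O(k_{\nu})}$. Hence $\Phi^{-1}=\sum_{l}(1-\Phi)^{l}$ exists in these degrees. Its norm on $B_{1}\oplus\dots\oplus B_{\nu}$ is
$$e^{O(k_{1}+\dots+k_{\nu})}=e^{O(k_{\nu})}.$$
Take $\Theta=h\Phi^{-1}$ in the convex case and $\Theta=\Phi^{-1}h$ in the concave case. In degrees where these formulas are undefined, put $\Theta=0$.
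\end{proof}

\begin{thm}\label{gaga}
Let $\cF$ be a coherent sheaf on $U$.
\begin{enumerate}
\item In the convex case, $\alpha^{i}$ is an isomorphism of finite-dimensional spaces for $i>q$.
\item In the concave case, suppose $\cF$ has depth at least $n$ at every closed point of its support. Then $\alpha^{i}$ is an isomorphism of finite-dimensional spaces for $i<n-q-1$, and is injective for $i=n-q-1$.
\end{enumerate}
\end{thm}

\begin{proof}
$\underline{\text{Step 1}}$: We first treat the complexes $\cK(m)=K(f;\cO_{W})(m)$, which lie in cohomological degrees $[-r,0]$. Let $\cC$ and $\cC^{an}$ be their algebraic and analytic total \v{C}ech complexes for the covering by the sets $y_{i}\neq0$.

Decompose Laurent series according to which of the $y_{i}$ have negative exponent. The \v{C}ech cohomology of $\cO_{W}(m)$ is $\C[z]_{m}$ in degree $0$, and the total degree $m$ part of $M$ in degree $b$. Analytically the answer is the same, except that the second space is completed. Projection to the top \v{C}ech term thus gives compatible exact sequences
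$$0\to\cC_{0}\to\cC\to Q_{m}[-b]\to0,\qquad0\to\cC_{0}^{an}\to\cC^{an}\to\widehat{Q}_{m}[-b]\to0.$$
Here $\widehat{Q}_{m}$ consists of the series $\sum\xi_{k}$, with $\xi_{k}$ of level $k$, such that $\sum\|\xi_{k}\|R^{k}<\infty$ for all $R$. The map $\cC_{0}\to\cC_{0}^{an}$ is a quasi-isomorphism, and both complexes have finite-dimensional cohomology. By Proposition \ref{contraction}, $\Theta$ extends continuously to $\widehat{Q}_{m}$. So $Q_{m}$ and $\widehat{Q}_{m}$ are both exact in the degrees belonging to $I$.

$\underline{\text{Step 2}}$: Consider the convex case. Step 1 proves (1) for $\cK(m)$ in degrees $i>q+1$. In degree $q+1$, the two groups are the cokernels of the connecting maps
$$H_{b-q}(Q_{m})\to H^{q+1}(\cC_{0})\quad\text{and}\quad H_{b-q}(\widehat{Q}_{m})\to H^{q+1}(\cC_{0}^{an}).$$
In degree $b-q$, the map $1-\Theta d$ is a continuous projection onto the cycles and preserves $Q_{m}$. Hence the cycles of $Q_{m}$ are dense in those of $\widehat{Q}_{m}$. The second connecting map is continuous. Its target is a finite-dimensional cohomology group of a Fr\'echet complex, so it is Hausdorff. The two maps therefore have the same image, and (1) holds for $\cK(m)$.

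The class of complexes satisfying (1) is closed under cones and direct summands. The sheaf $\cF$ extends to $\PP^{N-1}$, so on $W$ it has a finite left resolution by finite sums of sheaves $\cO_{W}(m)$. Thus (1) holds for $\cK(0)\otimes\cF$. The differential of this complex is zero, because the $f_{i}$ annihilate $\cF$. Hence $\cF$ is a direct summand of it.

$\underline{\text{Step 3}}$: Consider the concave case. Say that an object of $D^{b}_{coh}(W)$ has property $(P_{l})$ if $\alpha^{i}$ is an isomorphism of finite-dimensional spaces for $i<l$ and is injective for $i=l$. This property passes to extensions and direct summands, and it holds for objects in degrees $>l$. By Step 1, $\cK(m)[-r]$ has property $(P_{N-q-2})$.

By the Auslander--Buchsbaum formula, $\bR\mathcal{H}om(\cF,\cO_{W})$ lies in degrees $\leq N-1-n$. Resolve it by finite sums of sheaves $\cO_{W}(m)$ and dualize. This represents $\cF$ by a complex of such sums in degrees $\geq n-N+1$. Truncating that complex in a high degree, we see that $\cK(m)[-r]\otimes\cF$ has property $(P_{n-q-1})$ for every $m$. For $m=\sum\deg f_{i}$, it has $\cF$ as a direct summand.
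\end{proof}

\section{A Finiteness Theorem for Coherent Analytic Sheaves}

In this section we keep Setting \ref{set2} and assume we are in the convex case. Let $\cG$ be a coherent analytic sheaf on $U^{an}$, viewed as a sheaf on $W$. All spaces are now analytic. We can no longer resolve $\cG$ by the sheaves $\cO_{W}(m)$. Instead we resolve the diagonal, and work modulo errors that decay faster than any exponential.

Let $\tW=\{y\neq0\}\subset\C^{N}$, and let $\tilde{\cG}$ be the pullback of $\cG$ to $\tW$. For $\emptyset\neq\tau\subset\{0,\dots,b\}$, put $y_{\tau}=\prod_{i\in\tau}y_{i}$. Let $W_{\tau}\subset W$ and $\tW_{\tau}\subset\tW$ be the Stein open sets where $y_{\tau}\neq0$. The function
$$\psi_{\tau}=1+\log\big(|z|^{\#\tau}/|y_{\tau}|\big)\geq1$$
is plurisubharmonic and invariant under scaling. It is an exhaustion of $W_{\tau}$.

\begin{defn}
Fix an index set with a function $\iota\mapsto k=k(\iota)\in\Z_{>0}$. A family $(g_{\iota})$ of sections of a coherent sheaf is \emph{exponentially bounded} if the sections $e^{-Ck}g_{\iota}$ form a bounded set for some real $C$. It is \emph{negligible} if they do so for every real $C$.

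A family of sections over $W_{\tau}$ or $\tW_{\tau}$ is \emph{tame} if, for some $C$, the sections $g_{\iota}u^{k}$ of the pulled back sheaf form a bounded set on the Stein domain $\{|u|<e^{-C\psi_{\tau}}\}$. Here $u$ is an additional complex variable.
\end{defn}

We use Cartan's Theorems A and B, and the fact that spaces of sections are Fr\'echet--Montel spaces \cite{GR}. Bounded sets lift along surjections of such spaces. It follows that, on Stein spaces, an exact sequence of coherent sheaves gives an exact sequence of families of each of the three kinds. For tame families, lift on the domain in the definition and take the coefficient of $u^{k}$. For negligible families, a diagonal argument writes the family as a negligible sequence of positive scalars times a bounded family.

Below, $O(k)$ and $o(k)$ denote bounds depending on $\iota$ only through $k$. Given a coherent sheaf on $V$, let $\bB(V)$ be its exponentially bounded families modulo the negligible ones.

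\begin{lemma}\label{localization}
Let $V$ be a Stein manifold and $x\in\cO(V)$. Then $\bB(V\cap\{x\neq0\})$ is the localization of $\bB(V)$ at the multiplicative set of sequences $x^{j(k)}$ with $j(k)=o(k)$.
\end{lemma}

\begin{proof}
Identify $V\cap\{x\neq0\}$ with the hypersurface $xv=1$ in $V\times\C$. Multiplication by $1-xv$ is injective on the pulled back sheaf. Hence $\bB(V\cap\{x\neq0\})$ is the cokernel of $1-xv$ on $\bB(V\times\C)$.

Every element of $\bB(V\times\C)$ is represented by polynomials in $v$ of degree $o(k)$. Indeed, for each seminorm and each $R$, Cauchy's inequality bounds the coefficient of $v^{i}$ by a constant times $e^{Ck}R^{-i}$. Let $R=R(k)\to\infty$ so slowly that these constants, for the first $R(k)$ seminorms, are at most $e^{k}$. Then the terms with $i>k/\sqrt{\log R(k)}$ have a negligible sum.

On the hypersurface, $\sum_{i\leq j}g_{i}v^{i}=x^{-j}\sum_{i\leq j}g_{i}x^{j-i}$. This proves surjectivity of the map from the localization. If $g\in\bB(V)$ equals $(1-xv)\sum_{i<j}g_{i}v^{i}$, then comparing coefficients shows that $x^{j}g$ is negligible. This proves injectivity.
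\end{proof}

\begin{prop}\label{families}
Let $\cC$ be the \v{C}ech complex of $\cG$ for the covering by the sets $y_{i}\neq0$. For $i>q$, every tame family of cocycles in $\cC^{i}$ has the form $du_{\iota}+v_{\iota}$, with $(u_{\iota})$ tame and $(v_{\iota})$ exponentially bounded.
\end{prop}

\begin{proof}
Averaging over the unit circle of scalars makes $\cC$ a direct summand of the \v{C}ech complex of $\tilde{\cG}$. Let $\bT_{\tau}$ be the tame families in $\tilde{\cG}(\tW_{\tau})$ modulo the exponentially bounded ones. It suffices to show that the \v{C}ech complex $\bT_{\bullet}$ is exact in degrees $>q$.

$\underline{\text{Step 1}}$: On $\tW_{\tau}\times\tW_{\sigma}$, with coordinates $(z,z')$, pull back $\tilde{\cG}$ from the second factor. Define tame families there by means of $\psi_{\tau}(z)$. Let $E_{\tau\sigma}$ be their quotient by the exponentially bounded families. We claim that, up to negligible families, the tame families are exactly the finite Laurent sums
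\begin{equation}\label{laurent}
\sum_{\alpha}z^{\alpha}g_{\iota,\alpha}(z')\quad\text{with}\quad|\alpha|=O(k),\quad\Big|\sum_{i}\alpha_{i}\Big|=o(k),
\end{equation}
whose coefficients form an exponentially bounded family indexed by the pairs $(\iota,\alpha)$. Here only the $y_{i}$ with $i\in\tau$ may have negative exponents. We also claim that the exponentially bounded families correspond to the sums with $|\alpha|=o(k)$.

Such sums clearly have the stated growth. Conversely, expand a tame family in $z$. Cauchy's inequality on the unit torus bounds the coefficients. Dividing $y_{i}$ by $R\geq1$ increases $\psi_{\tau}$ by at most $\log R$. Since $R$ is arbitrary, the terms in which $y_{i}$ has exponent below $-2Ck$ have a negligible sum. Scaling $z$ does not change $\psi_{\tau}$. So the argument of Lemma \ref{localization} lets us discard all terms except those whose total degree has absolute value $o(k)$. The remaining terms have $|\alpha|=O(k)$. For an exponentially bounded family, the same argument also bounds the exponent of each $y_{i}$ below by $-o(k)$. This proves the claims. Note that a sum \eqref{laurent} is negligible exactly when its family of coefficients is.

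$\underline{\text{Step 2}}$: Let $\Gamma_{\tau}$ be the zeroth cohomology of the \v{C}ech complex $\sigma\mapsto E_{\tau\sigma}$. Apply Lemma \ref{localization} to the coefficients in \eqref{laurent}. It shows that localizing at the sequences $(y'_{\tau})^{j(k)}$, $j(k)=o(k)$, turns this complex into $\sigma\mapsto E_{\tau,\sigma\cup\tau}$. Hence the localization of $\Gamma_{\tau}$ is $E_{\tau\tau}$.

On the homology of $K(z-z';\Gamma_{\tau})$, the sequence $(y'_{\tau})^{j(k)}$ acts in the same way as $y_{\tau}^{j(k)}$. The latter acts bijectively on $\Gamma_{\tau}$. So localization does not change this homology, and the first of the maps
$$K(z-z';\Gamma_{\tau})\longrightarrow K(z-z';E_{\tau\tau})\longrightarrow\bT_{\tau}$$
is a quasi-isomorphism. The second map is restriction to the diagonal. It is a quasi-isomorphism because the Koszul complex of $z-z'$ on the pulled back sheaf resolves $\tilde{\cG}$ on the diagonal. The composite is compatible with enlarging $\tau$.

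$\underline{\text{Step 3}}$: Decompose \eqref{laurent} according to the set $\pi$ of indices $i$ for which $y_{i}$ has negative exponent. This gives $\Gamma_{\tau}=\bigoplus_{\pi\subset\tau}\Gamma^{\pi}$, with $\Gamma^{\pi}$ independent of $\tau$. We have $\Gamma^{\emptyset}=0$, since non-negative exponents with sum $o(k)$ are all $o(k)$. As in the computation of the cohomology of projective space, the \v{C}ech complex $\Gamma_{\bullet}$ therefore has only one cohomology module. It is $\Gamma=\Gamma^{\{0,\dots,b\}}$, in degree $b$. By Step 2,
$$\bT_{\bullet}\simeq K(z-z';\Gamma)[-b].$$

An element of $K(f(z);\Gamma)$ is represented on each $\tW_{\sigma}$ by a sum of basis elements of the complexes $C_{m}$, with exponentially bounded coefficients. Here $|m|=o(k)$, the levels are $O(k)$, and sums of level $o(k)$ count as zero. The maps $\Theta$ of Proposition \ref{contraction} act on such sums through matrices whose size is polynomial in $k$ and whose entries are $e^{O(k)}$. They preserve both conditions on the level, and they commute with restriction in $z'$. Hence $H_{i}(f(z);\Gamma)=0$ for $i<b-q$.

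Finally, $f(z)-f(z')$ lies in the ideal $(z-z')$, and $f(z')$ annihilates $\Gamma$. Lemma \ref{koszul}(1) gives $H_{i}(z-z';\Gamma)=0$ for $i<b-q$, as required.
\end{proof}

\begin{thm}\label{finite}
If $\cO_{D}(D)$ is $q$-ample, then $\dim H^{i}(U^{an},\cG)<\infty$ for every coherent analytic sheaf $\cG$ and every $i>q$.
\end{thm}

\begin{proof}
Choose increasing seminorms $p_{n}$ on $\cG(W_{\tau})$ such that $p_{n}$ is continuous on $\cG(\{\psi_{\tau}<n+1\})$, and $p_{n}$-bounded sets are bounded in $\cG(\{\psi_{\tau}<n\})$. This is possible because restriction to a relatively compact open set is a compact map. On $\cC^{i}$, take the maximum over $\tau$. By a \emph{scale} we mean a sequence of sets
$$S_{k}=\{g: p_{n}(g)\leq R_{n}e^{Cnk}\text{ for all }n\geq1\},$$
for some constants $C>0$ and $R_{n}\geq1$. A family is tame exactly when $g_{\iota}\in S_{k(\iota)}$ for some scale. The differential carries each scale into another one. Sequences below are indexed by $k$ itself.

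$\underline{\text{Step 1}}$: Suppose $g_{k}\in S_{k}$ is a negligible sequence, and let $S'$ be the scale obtained by replacing $C$ with $C+1$. Then $g_{k}\in\epsilon_{k}S'_{k}$ for large $k$, for some negligible sequence of scalars $\epsilon_{k}$. Indeed, let $n(k)\to\infty$ so slowly that $p_{n(k)}(g_{k})\leq e^{-n(k)k}$, and take $\epsilon_{k}=e^{-n(k)k}$.

$\underline{\text{Step 2}}$: We construct a single scale $S$ with the following property. For every cochain $g$ there are $g_{k}\in S_{k}$, for large $k$, such that $g-g_{k}$ is negligible.

For each $l$, fix finitely many sections $e_{\nu}\in\cG(W_{\tau})$ that generate $\cG$ on the Stein set $\{\psi_{\tau}<2l+2\}$. On this set write $g=\sum\varphi_{\nu}e_{\nu}$. Delete from the Laurent series of the $\varphi_{\nu}$ all monomials having an exponent below $-k$. This gives a section $g_{k,l}\in\cG(W_{\tau})$. The number of remaining monomials is polynomial in $k$, and each is bounded by $e^{k\psi_{\tau}}$. Cauchy's inequalities give
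$$p_{l}(g-g_{k,l})\leq R(g,l)\,e^{-(l-1)k},\qquad p_{n}(g_{k,l})\leq R(g,l)\,R_{l,n}\,e^{Cnk}.$$
Here $C$ is absolute and the constants $R_{l,n}\geq1$ do not depend on $g$. Any such double sequence satisfies $R_{l,n}\leq R'_{l}R_{n}$ for suitable $R'_{l}$ and $R_{n}$. Put $g_{k}=g_{k,l(k)}$, where $l(k)\to\infty$ so slowly that $R(g,l(k))R'_{l(k)}\leq e^{k}$. The scale with constants $R_{n}$ and $C+1$ has the required property.

$\underline{\text{Step 3}}$: We now use descending induction on $i>q$, starting from $\cC^{b+1}=0$. So assume $H^{i+1}(\cC)$ is finite-dimensional. Then $d\cC^{i}$ is closed, and bounded subsets of it lift to $\cC^{i}$.

Given a scale $S$, apply Proposition \ref{families} to the family indexed by $\bigsqcup_{k}(S_{k}\cap d\cC^{i})$, and lift the exponentially bounded remainder. We obtain a scale $S''$ with
\begin{equation}\label{lift}
S_{k}\cap d\cC^{i}\subset dS''_{k}\quad\text{for all $k$.}
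\end{equation}

Let $Z\subset\cC^{i}$ be the space of cocycles. Take $g\in Z$, and take $g_{k}$ as in Step 2. The sequence $dg_{k}=d(g_{k}-g)$ is negligible and lies in a scale independent of $g$. By Step 1 and \eqref{lift}, it is the coboundary of a negligible sequence lying in another such scale. Subtracting that sequence, we may assume $g_{k}\in Z$. Now apply Step 1 to the differences $g_{k+1}-g_{k}$. We conclude that there is one scale $S$ such that every $g\in Z$ can be written as
\begin{equation}\label{series}
g=\sum_{k}\epsilon_{k}\xi_{k},\quad\text{with $\xi_{k}\in S_{k}\cap Z$ and $(\epsilon_{k})$ negligible.}
\end{equation}

$\underline{\text{Step 4}}$: Apply Proposition \ref{families} to the family indexed by $\bigsqcup_{k}(S_{k}\cap Z)$. We get a scale $S'$, a constant $C$ and a compact absolutely convex set $B\subset Z$ with
$$S_{k}\cap Z\subset dS'_{k}+e^{Ck}B\quad\text{for all $k$.}$$
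Let $Z_{B}$ be the Banach space spanned by $B$, with unit ball $B$. Decompose each $\xi_{k}$ in \eqref{series} accordingly. The two resulting series converge in $\cC^{i-1}$ and in $Z_{B}$. Hence the map
$$\cC^{i-1}\oplus Z_{B}\longrightarrow Z,\qquad(u,v)\longmapsto du+v$$
is surjective. The inclusion $Z_{B}\to Z$ is compact. By Schwartz's theorem \cite{Schwartz}, a compact perturbation of a surjection of Fr\'echet spaces has image of finite codimension. Thus $d\cC^{i-1}$ has finite codimension in $Z$.
\end{proof}

\section{Applications}

\begin{cor}\label{criterion}
Let $L$ be a line bundle on a complex projective scheme $Y$, and let $V$ be the total space of $L^{-1}$. Then $L$ is $q$-ample if and only if $V^{an}$ is cohomologically $(q+1)$-convex.
\end{cor}

\begin{proof}
The section at infinity in the projective completion of $V$ is a copy of $Y$ with normal bundle $L$. So one implication is Theorem \ref{finite}. For the converse, let $\cF$ be coherent on $Y$, and let $\pi:V\to Y$ be the projection. Taking Taylor coefficients along the fibers shows that $\bigoplus_{k\geq0}H^{i}(Y,\cF\otimes L^{k})$ injects into $H^{i}(V^{an},(\pi^{*}\cF)^{an})$. If the latter space is finite-dimensional, all but finitely many summands vanish.
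\end{proof}

\begin{cor}\label{vanishing}
If $\cO_{X}(D)$ is $q$-ample, then $H^{i}(U^{an},\cG)=0$ for every coherent analytic sheaf $\cG$ and every $i>q$.
\end{cor}

\begin{proof}
The equation $s$ of $D$ is a function on the total space $V$ of $\cO_{X}(-D)$. Its level sets $s=1,2,3,\dots$ form a locally finite family of disjoint closed copies of $U$. Placing $\cG$ on each of them gives a coherent analytic sheaf on $V^{an}$. Its $i$th cohomology is an infinite product of copies of $H^{i}(U^{an},\cG)$. By Corollary \ref{criterion} this product is finite-dimensional, so it is zero.
\end{proof}

\begin{ex}\label{example}
Ottem's construction shows that these corollaries cannot be proved by finding a convex exhaustion. Let $Y\subset\PP^{5}$ be a smooth Enriques surface, $X$ the blow-up along $Y$, and $D$ the exceptional divisor. The surface $Y$ satisfies the Lefschetz theorem with rational coefficients, so $D$ is $2$-ample \cite[\S7]{Ottem}. On the other hand,
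$$H_{8}(U,\Z/2)\cong H^{2}(\PP^{5},Y;\Z/2)\supset H^{1}(Y,\Z/2)\neq0.$$
By Morse theory, a $3$-complete manifold of dimension $5$ has no homology above degree $7$. Hence $U$ is not $3$-complete. The total space $V$ of $\cO_{X}(-D)$ contains closed copies of $U$ outside every compact set, so $V$ is not $3$-convex. Nevertheless, $U$ is cohomologically $3$-complete and $V$ is cohomologically $3$-convex.
\end{ex}

\begin{rmk}\label{blowup}
The theorems apply to the complement of any closed subscheme $Y$ of a projective scheme, by taking for $D$ the exceptional divisor of the blow-up along $Y$.

If $Y$ is a local complete intersection of codimension $c$ with ample normal bundle, then $\cO_{D}(D)$ is $(c-1)$-ample \cite[Cor.~4.3]{Ottem}. This special case of Theorem \ref{thmA}(2) is the comparison problem raised in \cite[Ch.~VI]{Har} and studied by Kosarew and Peternell \cite{KP}.

For arbitrary $Y$, the bundle $\cO_{D}(-D)$ is relatively ample over $Y$. By the Leray spectral sequence it is $(\dim Y)$-ample. Theorem \ref{thmB} then recovers the global form of Siu's theorem quoted in the introduction.
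\end{rmk}

We end with the comparison for graded de Rham complexes. For $q=n_{S}$ and a boundary that contracts to dimension $n_{S}$, the isomorphism below is proved in the last section of \cite{Hiatt}.

\begin{cor}\label{hodge}
Suppose $U$ is smooth of pure dimension $n$ and $\cO_{D}(-D)$ is $q$-ample. Let $\cM$ be the Hodge module of a polarized variation of Hodge structure on $U$. For every $p$, the natural map
$$H^{i}(U,Gr^{F}_{p}DR(\cM))\longrightarrow H^{i}(U^{an},Gr^{F}_{p}DR(\cM^{an}))$$
is an isomorphism of finite-dimensional spaces for $i\leq-q-2$, and is injective for $i=-q-1$.
\end{cor}

\begin{proof}
The complex $Gr^{F}_{p}DR(\cM)$ consists of algebraic vector bundles in degrees $[-n,0]$. By Theorem \ref{gaga}(2), each term, placed in its degree, has the property $(P_{-q-1})$ used in the proof of that theorem. This property passes to extensions.
\end{proof}

\end{document}
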